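\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\matS{{\mathbb{S}}}
\newcommand\matT{{\mathbb{T}}}
\newcommand\matP{{\mathbb{P}}}
\newcommand\Sigmatil{{\widetilde\Sigma}}
\newcommand\calL{{\mathcal L}}
\newcommand\calM{{\mathcal M}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\begin{document}

\title{The Hurwitz existence problem for\\ branched coverings of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The degree, the local degrees and the topological types of the surfaces in a branched covering obey a few classical relations, the main one being the Riemann--Hurwitz formula. Since 1984 these relations have been known to guarantee the existence of the covering for all closed base surfaces but two, the sphere and the projective plane. The case of the projective plane was reduced to that of the sphere, which is unsolved, and has remained open with it.

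We solve the problem for the projective plane, in every degree, for every covering surface and for any number of branching points. The data that satisfy the relations and are not realized form four explicit families. The sphere is therefore the only base surface left. The same method gives a numerical criterion for those coverings of the sphere by itself whose data force a factorization through the quotient by a finite rotation group, for all such groups except the cyclic ones of orders 2 and 3 and the dihedral one of order 6.
\end{abstract}

\section{The problem and the new results}

Which combinatorial data come from a branched covering between closed surfaces? The question goes back to Hurwitz, and its history is told in~\cite{PP1,Pet}. We recall only what is needed to state our results.

\paragraph{Basic definitions}
All surfaces are closed and connected. We write $\matS$, $\matP$ and $\matT$ for the sphere, the projective plane and the torus, and $g\matT$ for the orientable surface of genus $g\geqslant0$. A map $f:\Sigmatil\to\Sigma$ is a \emph{branched covering} if near each point it has the form $z\mapsto z^k$ for some $k\geqslant1$, the \emph{local degree}. If $f$ has degree $d$, the local degrees over any point of $\Sigma$ form a partition of $d$. The point is a \emph{branching point} if this partition differs from the \emph{trivial} one $(1,\ldots,1)$.

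For a partition $\pi$ of $d$ we denote by $\ell(\pi)$ the number of its entries, by $\gcd(\pi)$ their greatest common divisor, and by $v(\pi)=d-\ell(\pi)$ its \emph{defect}. Exponents indicate repeated entries, and $\lambda*\mu$ is the juxtaposition of $\lambda$ and $\mu$. A partition of $2m$ \emph{splits} if it equals $\lambda*\mu$ for two partitions $\lambda,\mu$ of $m$, which we call its \emph{halves}. A partition may split in many ways.

\paragraph{Branch data}
A \emph{branch datum} $(\Sigmatil,\Sigma,n,d,\pi_1,\ldots,\pi_n)$ consists of two surfaces and of $n\geqslant0$ non-trivial partitions of an integer $d\geqslant2$, whose order is immaterial. It is \emph{realizable} if some branched covering $\Sigmatil\to\Sigma$ of degree $d$ has exactly $n$ branching points, with these partitions over them.

\paragraph{Compatibility}
Every realizable datum is \emph{compatible}, which means that:
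\begin{enumerate}
\item $\chi(\Sigmatil)=d\cdot\chi(\Sigma)-\sum_i v(\pi_i)$;
\item $\sum_i v(\pi_i)$ is even;
\item $\Sigmatil$ is orientable if $\Sigma$ is;
\item When $\Sigmatil$ is orientable and $\Sigma$ is not, $d$ is even and every $\pi_i$ splits.
\end{enumerate}

\paragraph{The problem}
A compatible datum that is not realizable is \emph{exceptional}, and the \emph{Hurwitz existence problem} asks for the list of such data. Completing earlier work, Edmonds, Kulkarni and Stong~\cite{EKS} showed that there are none if $\chi(\Sigma)\leqslant0$, and none if $\Sigma=\matP$ and $\Sigmatil$ is non-orientable. They also observed that an orientable covering of $\matP$ lifts to $\matS$. Since then the projective plane has been regarded as a case that would be settled once the sphere is; see~\cite{PP2} and the introduction to~\cite{BP}. We settle it without solving the case of the sphere.

\begin{thm}\label{main:thm}
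A compatible branch datum with base surface $\matP$ is exceptional if and only if it belongs to one of the following families:
\begin{itemize}
\item[\rm(I)] $(\matS,\matP,n,d,\pi_1,\ldots,\pi_n)$, where $k=\gcd(\pi_1)>1$ and one of $\pi_2,\ldots,\pi_n$ has an entry larger than $d/(2k)$;
\item[\rm(II)] $\big(\matT,\matP,2,4k,(2^{2k}),(3,2^{2k-2},1)\big)$ with $k\geqslant2$;
\item[\rm(III)] $\big(2\matT,\matP,2,4k,(2^{2k}),(5,3,2^{2k-4})\big)$ with $k\geqslant4$;
\item[\rm(IV)] $\big(g\matT,\matP,n,8,(2^4),\ldots,(2^4),\pi\big)$ with $n\geqslant2$, where either $\pi=(3,2,2,1)$ and $g=2n-3$, or $\pi=(3,1^5)$ and $g=2n-4$.
\end{itemize}
\end{thm}

\begin{cor}
The families {\rm(I)--(IV)} contain all the exceptional branch data whose base surface is not the sphere.
\end{cor}

Our second theorem concerns the sphere. A standard source of exceptional data is that divisibility of the local degrees forces a covering $\matS\to\matS$ to factor through the quotient of $\matS$ by a finite rotation group~\cite{PP1,PakFib,WWX}. We show that for all groups but three the evident numerical consequences of the factorization are also sufficient.

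\begin{thm}\label{sphere:thm}
Let $(\matS,\matS,n,d,\pi_1,\ldots,\pi_n)$ be a compatible datum satisfying one of the following conditions, and define $N$ and the $a_i$ accordingly, with $a_i=1$ when not specified:
\begin{itemize}
\item[\rm(C)] $k=\gcd(\pi_1*\pi_2)\geqslant4$. Here $a_1=a_2=k$ and $N=k$.
\item[\rm(D)] $\gcd(\pi_1)$ and $\gcd(\pi_2)$ are even and $k=\gcd(\pi_3)\geqslant4$. Here $(a_1,a_2,a_3)=(2,2,k)$ and $N=2k$.
\item[\rm(V)] $\gcd(\pi_i)=2$ for $i=1,2,3$. Here $(a_1,a_2,a_3)=(2,2,2)$ and $N=4$.
\item[\rm(P)] $a_i$ divides $\gcd(\pi_i)$ for $i=1,2,3$, where $(a_1,a_2,a_3)$ is $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Here $N$ is $12$, $24$ or $60$ respectively.
\end{itemize}
Then the datum is realizable if and only if $N$ divides $d$, no entry of any $\pi_i$ exceeds $a_id/N$, and $\pi_i$ splits whenever $N=2a_i$.
\end{thm}

\begin{rem}
The problem for $\Sigma=\matS$ is not solved here in general. Song, Wen and Zhang~\cite{SWZ} recently solved it in prime degree, and a conjecture of Zieve (see~\cite{Pet,LSXYZ}) predicts the answer when $\gcd(\pi_i)=1$ for all $i$. The data of Theorem~\ref{sphere:thm} lie outside the scope of that conjecture, and our proofs do not use~\cite{SWZ}. The bound $k\geqslant4$ in (C) is sharp: the data with partitions $(3^3),(3^3),(2^4,1)$ and $(2^3),(4,2),(2^3)$ meet the numerical conditions for $k=3$ and $k=2$, but they are exceptional by Proposition~\ref{factor:prop} below.
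\end{rem}

The reduction from $\matP$ to $\matS$ requires a choice of splitting for each $\pi_i$, and our proofs exploit this choice. If $v(\pi_i)<d/2$, the halves can be chosen so that two permutations of these cycle types multiply to a single cycle. One can then apply a theorem of Boccara~\cite{Boc} on data with a partition of the form $(c,1,\ldots,1)$. Multiplying cycles that overlap in single points is a classical device, used for instance in~\cite{EKS}. The closest earlier result to Theorem~\ref{sphere:thm} is that of Song and Xu~\cite{SX}, who found the condition $c\leqslant d/\gcd(\pi_1*\pi_2)$ for coverings $\matS\to\matS$ in which all the partitions other than $\pi_1,\pi_2$ have the form $(c,1,\ldots,1)$. To isolate the families (II) and (III) we use the classification of data with a partition of length two, begun in~\cite{EKS,PP2} and completed by Pakovich~\cite{Pak} and by Baroni and Petronio~\cite{BP}.

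\section{An algebraic criterion for existence}

In this section we translate both theorems into questions on permutations, and we state the known results to be used.

\paragraph{Systems of partitions}
A \emph{system} of degree $m$ is a finite list of partitions of $m$, trivial ones being allowed. It is \emph{compatible}, of \emph{genus} $g$, if its total defect is $2m-2+2g$ with $g\geqslant0$ an integer. It is \emph{realizable} if there are permutations of $\{1,\ldots,m\}$ with these cycle types that generate a transitive group and have trivial product. By Hurwitz's monodromy criterion, this happens if and only if some branched covering of $\matS$ has these partitions over any chosen distinct points and is unbranched elsewhere. In particular the order of the members does not matter, and trivial members can be added or removed.

A system $\calL$ \emph{yields} a partition $\nu$ if some permutations with cycle types $\calL$ have a product of cycle type $\nu$. By conjugation, every permutation of type $\nu$ is then such a product. This gives the following fact, which we will use without mention.

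\begin{lemma}
If $\calL$ yields $\nu$ and the system $(\nu,\calM)$ is realizable, then so is $(\calL,\calM)$.
\end{lemma}

\begin{proof}
Replace the permutation of type $\nu$ by its factors. The product is unchanged, and the generated group can only grow.
\end{proof}

\paragraph{Known results}
The next statement collects results from Sections~4 and~5 of~\cite{EKS}.

\begin{thm}\label{EKS:thm}
Let $\lambda,\mu$ be partitions of $m\geqslant2$ and set $w=v(\lambda)+v(\mu)$.
\begin{itemize}
\item[\rm(a)] If $w\leqslant m-1$ then $(\lambda,\mu)$ yields a partition of defect $w$.
\item[\rm(b)] If $w\geqslant m-1$ and $\lambda,\mu$ are not both $(2,\ldots,2)$, then $(\lambda,\mu)$ yields $(m)$ when $w-m$ is odd, and $(m-1,1)$ when $w-m$ is even.
\item[\rm(c)] A compatible system containing $(m)$ is realizable.
\item[\rm(d)] For $m\geqslant3$ and $m\neq4$, a compatible system containing $(m-1,1)$ is realizable unless its other non-trivial members are two copies of $(2,\ldots,2)$.
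\item[\rm(e)] A compatible system of degree $4$ is realizable unless its non-trivial members are one copy of $(3,1)$ and some copies of $(2,2)$.
\end{itemize}
\end{thm}

From the list of exceptions in~\cite[Theorem~3.1]{BP} we only need those that contain a partition with two equal entries and no others.

\begin{thm}\label{BP:thm}
Let $k\geqslant3$. A compatible system of degree $2k$ that contains $(k,k)$ and is not realizable has exactly two other non-trivial members, and they form one of the following pairs:
\begin{itemize}
\item[\rm(i)] $(2^k),(3,2^{k-2},1)$, or $(2^k),(5,3,2^{k-4})$;
\item[\rm(ii)] $(2^{2j+1}),(j+2,j+1,1^{2j-1})$ with $j\geqslant2$, or $(2^6),(3^3,1^3)$;
\item[\rm(iii)] $(h^t),(t+1,1^{ht-t-1})$ with $h\geqslant2$ and $t$ even;
\item[\rm(iv)] $(2^8),(3^5,1)$;
\item[\rm(v)] $(3,3),(4,2)$.
\end{itemize}
\end{thm}

\paragraph{Lifting to the sphere}
Let $q:\matS\to\matP$ be the double covering. The following is the reduction of~\cite{EKS}.

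\begin{prop}\label{lift:prop}
A compatible datum $(g\matT,\matP,n,2m,\pi_1,\ldots,\pi_n)$ is realizable if and only if the $\pi_i$ can be split so that their $2n$ halves form a realizable system. For every splitting this system is compatible, of genus $g$.
\end{prop}

\begin{proof}
A branched covering of $\matP$ by an orientable surface lifts through the orientation covering $q$. The partitions of the lift over the two preimages of the $i$-th branching point are halves of $\pi_i$. Conversely, realize the system of halves over $n$ antipodal pairs of points and compose with $q$. The last assertion holds because $\sum_iv(\pi_i)=2m-2+2g$.
\end{proof}

\paragraph{Forced factorizations}
Let $C$ be a finite family of integers larger than~$1$. To \emph{distribute} $C$ among $r$ partitions of $m$ is to find $r$ partitions of $m$ whose entries larger than $1$, taken together, form $C$.

Fix distinct points $P_1,\ldots,P_n$ of $\Sigma$. We call \emph{model} a branched covering $\varphi:\matS\to\Sigma$, of some degree $N$, that is unbranched away from the $P_i$ and has one and the same local degree $a_i$ at all the $N/a_i$ points over $P_i$. If $a_i$ divides all the entries of $\pi_i$, we write $\pi_i/a_i$ for the partition of the quotients. The next fact is well known; compare~\cite{PakFib}.

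\begin{prop}\label{factor:prop}
Let $(\matS,\Sigma,n,d,\pi_1,\ldots,\pi_n)$ be compatible and let $\varphi$ be a model such that $a_i$ divides $\gcd(\pi_i)$ for all $i$. The datum is realizable if and only if $e=d/N$ is an integer and the entries larger than $1$ of each $\pi_i/a_i$ can be distributed among $N/a_i$ partitions of $e$, so that all these partitions together form a realizable system. Moreover, if $e$ is an integer then
\begin{equation}\label{RH:eq}
\sum_i v(\pi_i/a_i)=2e-2.
\end{equation}
\end{prop}

\begin{proof}
The Riemann--Hurwitz relations for the datum and for $\varphi$ are
\[
\sum_i\big(d-\ell(\pi_i)\big)=d\,\chi(\Sigma)-2,\qquad \sum_i(N-N/a_i)=N\chi(\Sigma)-2.
\]
Subtracting $e$ times the second from the first gives~(\ref{RH:eq}).

Suppose that $f$ realizes the datum, with branching points $P_i$. The fundamental group of $\matS\setminus f^{-1}\{P_1,\ldots,P_n\}$ is generated by loops around the punctures. The map $f$ sends each of them to a power of a loop around some $P_i$, with exponent divisible by $a_i$, and the monodromy of $\varphi$ along such a power is trivial. Hence $f=\varphi\circ h$ for a branched covering $h:\matS\to\matS$ of degree $d/N$. The partitions of $h$ over the points of $\varphi^{-1}(P_i)$ juxtapose to $\pi_i/a_i$.

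Conversely, realize the system by a covering $h$, placing the partitions that come from $\pi_i$ over the points of $\varphi^{-1}(P_i)$. By~(\ref{RH:eq}) the source of $h$ is $\matS$. The juxtaposition of these partitions has the same sum and the same entries larger than $1$ as $\pi_i/a_i$, so it equals $\pi_i/a_i$. Thus $\varphi\circ h$ realizes the datum.
\end{proof}

\section{Dessins d'enfants and hooks}

This short section deals with systems that contain a \emph{hook}
\[
H_c=(c,1^{m-c}),\qquad 1\leqslant c\leqslant m.
\]
Recall that a \emph{dessin d'enfant} is a graph on an orientable surface, with black and white vertices, such that each edge joins the two colours and the complement consists of discs. A system $(\alpha,\beta,\gamma)$ is realizable if and only if there is a dessin whose black valences are the entries of $\alpha$, whose white valences are those of $\beta$, and whose discs have perimeters twice the entries of $\gamma$; see~\cite{PP2}.

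The following theorem is due to Boccara~\cite{Boc}, and in genus $0$ also to Zannier~\cite{Zan}. We include a proof, whose first half follows Pakovich and Zvonkin~\cite{PZ}.

\begin{thm}\label{hook:thm}
Let $(\alpha,\beta,H_c)$ be a compatible system of degree $m$ and genus $g$, and set $k=\gcd(\alpha*\beta)$. If $g\geqslant1$ or $c\leqslant m/k$, the system is realizable.
\end{thm}

\begin{proof}
Put $L=\ell(\alpha)+\ell(\beta)$. Compatibility means that $c=L-1+2g$.

Let first $g=0$. Take a black vertex for each entry of $\alpha$ and a white vertex for each entry of $\beta$. Consider the bipartite forests on these vertices whose edges carry positive weights divisible by $k$, such that the weights at each vertex add up to its entry. One such forest is obtained by cutting $[0,m]$ into intervals of lengths $\alpha$, and again into intervals of lengths $\beta$, and joining overlapping intervals by an edge weighted by the length of the overlap. Choose a forest with the fewest components.

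Suppose that edges $bw$ and $b'w'$, with $b,b'$ black, lie in different components and have weights $x<y$. Delete $bw$, lower the weight of $b'w'$ to $y-x$, and add edges $bw'$ and $b'w$ of weight $x$. This preserves the sums at the vertices and joins the two trees into one, contradicting our choice. So, if the forest is disconnected, all its edges have the same weight. This weight divides all the entries, hence it is $k$. The number of edges is then $m/k\geqslant c=L-1$, which is too many for a disconnected forest on $L$ vertices.

We therefore have a tree with $c$ edges. Embed it in $\matS$ and replace each edge of weight $x$ by $x$ parallel edges. The resulting dessin has one disc of perimeter $2c$ and $m-c$ bigons, as required.

For $g\geqslant1$ we use induction on $g$. Since $L\leqslant c-1<m$, one of the partitions, say $\alpha$, has an entry $a\geqslant3$. Replace it by the three entries $a-2,1,1$, getting $\alpha'$. The system $(\alpha',\beta,H_c)$ is compatible of genus $g-1$, and $\gcd(\alpha'*\beta)=1$. So there are $\sigma,\tau$ of types $\alpha',\beta$ that generate a transitive group, with $\gamma=\sigma\tau$ a $c$-cycle and $c\geqslant3$. Every cycle of $\sigma$ meets the support of $\gamma$, for otherwise it would be a proper subset invariant under $\sigma$ and $\gamma$. Choose a point of this support in each of the three cycles corresponding to $a-2,1,1$. For one of the two $3$-cycles $\theta$ on these points, $\theta\gamma$ is again a $c$-cycle. In $\theta\sigma$ the three cycles of $\sigma$ are merged into one and the others are unchanged. Thus $\theta\sigma$ has type $\alpha$, the group generated by $\theta\sigma$ and $\tau$ is transitive, and $(\theta\sigma)\tau=\theta\gamma$.
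\end{proof}

\section{Existence results}

We now prove Theorems~\ref{main:thm} and~\ref{sphere:thm}, starting with the two constructions on which they rest.

\paragraph{Chains of cycles}
For a family $C$ of integers larger than $1$ we write $|C|$ for the number of its members and $v(C)=\sum_{c\in C}(c-1)$.

\begin{lemma}\label{chain:lem}
If $v(C)\leqslant m-1$, then $C$ can be distributed among two partitions of $m$ that yield the hook $H_{v(C)+1}$.
\end{lemma}

\begin{proof}
Let $C=(c_1,\ldots,c_t)$ and $w_j=\sum_{i\leqslant j}(c_i-1)$. Choose a $c_j$-cycle $\theta_j$ on the set $\{w_{j-1}+1,\ldots,w_j+1\}$. Consecutive cycles share one point, and the others are disjoint. Let $\sigma$ be the product of the $\theta_j$ with $j$ odd and $\tau$ that of the $\theta_j$ with $j$ even. Then $C$ is distributed among the cycle types of $\sigma$ and $\tau$.

We show by induction on $t$ that $\sigma\tau$ is a cycle on $\{1,\ldots,w_t+1\}$. This is clear for $t\leqslant1$. In general $\theta_t$ commutes with the cycles whose index has the parity of $t$. So $\sigma\tau$ equals $\theta_t\gamma$ or $\gamma\theta_t$, where $\gamma$ is the cycle obtained from $c_1,\ldots,c_{t-1}$. Two cycles sharing exactly one point multiply to a cycle on the union of their supports, whence the claim.
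\end{proof}

\begin{cor}\label{light:cor}
Partitions of $2m$ with total defect $w\leqslant m-1$ can be split so that their halves, taken together, yield $H_{w+1}$.
\end{cor}

\begin{proof}
For a single partition $\pi$, apply the lemma to its entries larger than~$1$. The two resulting partitions juxtapose to $\pi$, since their entries add up to $2m$. For several partitions, note that $H_{a+1}$ and $H_{b+1}$ yield $H_{a+b+1}$ whenever $a+b\leqslant m-1$.
\end{proof}

\paragraph{Four auxiliary branching points}
The theorem of Song and Xu~\cite{SX} places each cycle over a branching point of its own. We need to know that four points suffice for all of them.

\begin{prop}\label{four:prop}
Let $\alpha,\beta$ be partitions of $m$ with $\gcd(\alpha*\beta)=1$, and let $C$ be a family of integers between $2$ and $m$ such that
\[
v(\alpha)+v(\beta)+v(C)=2m-2.
\]
Then $C$ can be distributed among four partitions $\rho_1,\ldots,\rho_4$ of $m$ so that the system $(\alpha,\beta,\rho_1,\ldots,\rho_4)$ is realizable.
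\end{prop}

\begin{proof}
Choose a subfamily $C_0$ of $C$ that is maximal under inclusion subject to $v(C_0)\leqslant m-1$. Write $v(C_0)=m-1-s$ and let $R$ be the rest of $C$, so that
\begin{equation}\label{R:eq}
v(\alpha)+v(\beta)+v(R)=m-1+s.
\end{equation}
By Lemma~\ref{chain:lem} we distribute $C_0$ among $\rho_3,\rho_4$ yielding $H_{m-s}$. It remains to distribute $R$ among $\rho_1,\rho_2$ so that $(\alpha,\beta,\rho_1,\rho_2,H_{m-s})$ is realizable. Any such system is compatible, of genus $0$.

If $R$ is empty we conclude by Theorem~\ref{hook:thm}. If $s=0$ then $v(R)\leqslant m-1$, so Lemma~\ref{chain:lem} provides a distribution, and Theorem~\ref{EKS:thm}(c) applies because $H_m=(m)$. Assume then that $R$ is non-empty and $s\geqslant1$.

\step{Claim.} \emph{We can distribute $R$ among $\rho_1,\rho_2$ so that $\rho_2$ is non-trivial and either equals $(m)$ or has an entry $1$.}
If $|R|=1$ we take $\rho_1$ trivial and $\rho_2$ a hook. Let $|R|\geqslant2$. By maximality of $C_0$ every $c\in R$ has $c-1\geqslant s+1$. So a non-empty subfamily $R'$ of $R$ satisfies
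\[
v(R')\geqslant(s+1)|R'|\geqslant s-1+2|R'|.
\]
By~(\ref{R:eq}), the sum of the members of the complementary subfamily $R''$ is
\[
v(R'')+|R''|\leqslant m-1+s-v(R')+|R''|\leqslant m+|R''|-2|R'|.
\]
Divide $R$ into non-empty subfamilies $R_1,R_2$ with $|R_2|\leqslant|R_1|\leqslant|R_2|+1$. The inequality shows that the sum of $R_1$ is at most $m$ and that of $R_2$ is less than $m$. Completing both with $1$'s gives $\rho_1$ and $\rho_2$, and the claim is proved.

\medskip

Since $\rho_2$ contains a member of $R$, we have $v(\rho_2)\geqslant s+1$. Then~(\ref{R:eq}) gives $v(\alpha)+v(\beta)+v(\rho_1)\leqslant m-2$. Applying Theorem~\ref{EKS:thm}(a) twice, we see that $(\alpha,\beta,\rho_1)$ yields a partition $\nu$ whose defect is this sum. The system $(\nu,\rho_2,H_{m-s})$ is compatible. It is realizable by Theorem~\ref{hook:thm} if $\rho_2$ has an entry $1$, and by Theorem~\ref{EKS:thm}(c) if $\rho_2=(m)$.
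\end{proof}

We will apply this when $C$ is a union of families $C_i$. In that case each $\rho_j$ can be separated into partitions $\rho_{ij}$ of $m$, where $\rho_{ij}$ retains the members of $C_i$ lying in $\rho_j$ and is completed with $1$'s. A permutation is the product of its disjoint cycles, so for fixed $j$ the $\rho_{ij}$ yield $\rho_j$. Thus \emph{each $C_i$ can be distributed among four partitions of its own, so that these partitions for all $i$, together with $\alpha$ and $\beta$, form a realizable system.}

\paragraph{Coverings by the sphere: divisible data}
In each case of Theorem~\ref{sphere:thm} there is a model $\matS\to\matS$ with the stated $N$ and $a_i$. It is the quotient map by a cyclic, dihedral, Klein four, tetrahedral, octahedral or icosahedral group. We add one more case:
\begin{itemize}
\item[(Q)] The datum $(\matS,\matP,n,d,\pi_1,\ldots,\pi_n)$ is compatible and $k=\gcd(\pi_1)\geqslant2$. Here $a_1=k$, the other $a_i$ are $1$, and $N=2k$.
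\end{itemize}
The model for (Q) is $z\mapsto q(z^k)$, with $P_1=q(0)=q(\infty)$.

\begin{prop}\label{divisible:prop}
In cases {\rm(C), (D), (P)} and {\rm(Q)} the datum is realizable if and only if $N$ divides $d$, no entry of any $\pi_i$ exceeds $a_id/N$, and $\pi_i$ splits whenever $N=2a_i$. In case {\rm(V)} these conditions are necessary.
\end{prop}

\begin{proof}
By Proposition~\ref{factor:prop}, if the datum is realizable then $\pi_i/a_i$ is a juxtaposition of $N/a_i$ partitions of $e=d/N$. This implies all the conditions.

Conversely, assume that they hold. We define partitions $\alpha,\beta$ of $e$ as follows:
\begin{itemize}
\item In case (C) they are $\pi_1/k$ and $\pi_2/k$;
\item In case (D) they are halves of $\pi_3/k$;
\item In case (Q) they are halves of $\pi_1/k$;
\item In case (P) they are both trivial.
\end{itemize}
Always $\gcd(\alpha*\beta)=1$. For each index $i$ not used in this definition we have $N/a_i\geqslant4$, and the entries larger than $1$ of $\pi_i/a_i$ form a family $C_i$ of integers between $2$ and $e$. By~(\ref{RH:eq}),
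\[
v(\alpha)+v(\beta)+\sum_iv(C_i)=2e-2.
\]
Proposition~\ref{four:prop} and the observation after it distribute each $C_i$ among four partitions of $e$, giving a realizable system with $\alpha$ and $\beta$. After adding trivial partitions we conclude by Proposition~\ref{factor:prop}.
\end{proof}

In case (Q) the partition $\pi_1$ splits by compatibility, so $2k$ divides $d$ and the entries of $\pi_1$ are at most $d/2$. The only remaining condition is that the entries of $\pi_2,\ldots,\pi_n$ be at most $d/(2k)$. Hence \emph{a datum as in {\rm(Q)} is exceptional if and only if it belongs to family~{\rm(I)}.}

\paragraph{The other exceptional data}
The obstructions for (II) and (III) come from two empty strata of quadratic differentials, identified by Masur and Smillie~\cite{MS}. We give the short argument.

\begin{prop}\label{exceptional:prop}
The data in {\rm(II), (III)} and {\rm(IV)} are exceptional.
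\end{prop}

\begin{proof}
In (IV) the splittings are unique, and the non-trivial halves are one $(3,1)$ and some $(2,2)$'s. The permutations of type $(2,2)$ lie in the Klein four-group, so they cannot multiply to a $3$-cycle.

In (II) and (III) each half has even sum, so the two odd entries $x,y$ belong to the same half. By Proposition~\ref{lift:prop} a realization would give a covering $f:\Sigmatil\to\matS$ with partitions $(2^k),(2^k),(2^k),(x,y,2,\ldots,2)$, which we may take to be holomorphic. Let $\omega$ be a quadratic differential on $\matS$ with simple poles at the four branching points and no other zeros or poles. At a point of local degree $r$ over a pole, $f^*\omega$ has order $r-2$. So its divisor is $(x-2)A+(y-2)B$, with $A\neq B$.

In (II) we get the divisor $A-B$ on a torus. Dividing $f^*\omega$ by the square of a holomorphic $1$-form would give a meromorphic function of degree one, which is impossible. In (III) we get the divisor $3A+B$ in genus two. There the divisor of a holomorphic quadratic differential is a sum of two fibres of the hyperelliptic map. So it is invariant under the hyperelliptic involution and has even multiplicity at the fixed points. Invariance forces $A$ to be fixed, a contradiction.
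\end{proof}

\paragraph{Coverings of the projective plane: general case}
We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
We have seen that the listed data are exceptional. Consider a compatible datum outside the list. By~\cite{EKS} we may assume that $\Sigmatil=g\matT$, so that $d=2m$ and
\[
\sum_iv(\pi_i)=2m-2+2g.
\]
By Proposition~\ref{divisible:prop} we may also assume that
\begin{equation}\label{coprime:eq}
g\geqslant1,\quad\text{or}\quad\gcd(\pi_i)=1\ \text{for all }i.
\end{equation}
According to Proposition~\ref{lift:prop} we must find splittings whose halves form a realizable system.

\step{Case 1:} \emph{$m$ is $1$, $2$ or $4$.}
If $m=1$ then $n=0$ and $q$ realizes the datum. If $m=2$ the system of halves contains $(2)$, so Theorem~\ref{EKS:thm}(c) applies. Let $m=4$, and suppose that no splitting works. By Theorem~\ref{EKS:thm}(e), for every splitting the non-trivial halves are one $(3,1)$ and some $(2,2)$'s. Each $\pi_i$ is then one of
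\[
(2^4),\quad(3,2,2,1),\quad(3,1^5),\quad(2,2,1^4),
\]
and exactly one of them has an entry $3$. The last partition cannot occur, because it also splits as $(2,1,1)*(2,1,1)$. Since the total defect is at least $6$ we have $n\geqslant2$. So the datum belongs to (IV), against our assumption.

\medskip

From now on $m\geqslant3$ and $m\neq4$. Call $\pi_i$ \emph{light} if $v(\pi_i)\leqslant m-1$, and \emph{heavy} otherwise. We define the \emph{contribution} of a light $\pi_i$ to be the hook $H_{v(\pi_i)+1}$, which suitable halves of $\pi_i$ yield by Corollary~\ref{light:cor}. The contribution of a heavy $\pi_i$ is the pair of halves in any chosen splitting. Both these halves are non-trivial, since a partition of $m$ has defect at most $m-1$. In either case the contribution has total defect $v(\pi_i)$, and we may use it in place of the halves of $\pi_i$.

\step{Case 2:} \emph{no $\pi_i$ equals $(2^m)$.}
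We first use some of the $\pi_i$ to produce two partitions $\alpha,\beta$ of $m$.
\begin{itemize}
\item If some $\pi_i$ is heavy, we use only this partition and let $\alpha,\beta$ be its halves.
\item Otherwise, let $j$ be the least index with $v(\pi_1)+\ldots+v(\pi_j)\geqslant m-1$. We use $\pi_1,\ldots,\pi_j$. We let $\alpha$ be the hook that Corollary~\ref{light:cor} gives for $\pi_1,\ldots,\pi_{j-1}$, and $\beta$ the contribution of $\pi_j$. Note that $\alpha$ has an entry~$1$.
\end{itemize}
In both situations $v(\alpha)+v(\beta)$ is the total defect of the partitions used, so it is at least $m-1$. Moreover $\alpha,\beta$ are not both $(2,\ldots,2)$, and by~(\ref{coprime:eq}) we have $g\geqslant1$ or $\gcd(\alpha*\beta)=1$. Let $w$ be the total defect of the unused partitions.

If $w\leqslant m-1$, suitable halves of the unused partitions yield $H_{w+1}$ by Corollary~\ref{light:cor}. The system $(\alpha,\beta,H_{w+1})$ is compatible of genus $g$, and it is realizable by Theorem~\ref{hook:thm}.

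If $w\geqslant m$, let $\calM$ be the system formed by the contributions of the unused partitions. By Theorem~\ref{EKS:thm}(b) the pair $(\alpha,\beta)$ yields a partition $\nu$ equal to $(m)$ or $(m-1,1)$, with $v(\nu)\equiv v(\alpha)+v(\beta)$ modulo $2$. The total defect of $(\nu,\calM)$ is even and at least $(m-2)+m$, so this system is compatible. Now $\calM$ has a non-trivial member different from $(2,\ldots,2)$. Indeed, a hook of degree $m\geqslant3$ is not of this form, and neither is one of the halves of a heavy partition different from $(2^m)$. So $(\nu,\calM)$ is realizable by Theorem~\ref{EKS:thm}(c,d).

\step{Case 3:} \emph{$\pi_1=(2^m)$.}
Since $\pi_1$ splits we have $m=2k$ with $k\geqslant3$, and $g\geqslant1$ by~(\ref{coprime:eq}). The halves $(2^k),(2^k)$ of $\pi_1$ yield $(k,k)$, as one sees by multiplying
\[
(1\ 2)(3\ 4)\cdots(m-1\ \ m)\qquad\text{and}\qquad(2\ 3)(4\ 5)\cdots(m\ \ 1).
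\]
Let $\calM$ be formed by the contributions of $\pi_2,\ldots,\pi_n$. The system $((k,k),\calM)$ has total defect $2m-4+2g$, so it is compatible. If it is realizable we are done. Otherwise $\calM$ is one of the pairs of Theorem~\ref{BP:thm}. None of them consists of two hooks, so $n=2$, the partition $\pi_2$ is heavy, and $\calM$ is its pair of halves. The pairs in (i) do not occur, since they correspond to the families (II) and (III).

Every pair in Theorem~\ref{BP:thm} has a member whose entries share a divisor larger than $1$. It therefore suffices to split $\pi_2$ again so that both halves have greatest common divisor $1$. We do this by exchanging entries between the halves:
\begin{itemize}
\item In (ii) the second half has at least three $1$'s. We exchange two of them with a $2$, and then both halves contain a $1$.
\item In (iii) we have $ht=m\geqslant6$ with $t$ even, so $(h-1)(t-1)>2$ unless $(h,t)=(3,2)$. This inequality says that the second half has more than $h$ entries $1$. We exchange $h$ of them with an entry $h$, and again both halves contain a $1$.
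\item In (iv) we exchange three $2$'s with two $3$'s, getting $(3^2,2^5)$ and $(3^3,2^3,1)$.
\end{itemize}
Two pairs are left, both with $m=6$, namely $(3,3),\mu$ where $\mu$ is $(3,1^3)$ or $(4,2)$. For these we group the four halves differently. By Theorem~\ref{EKS:thm}(b) the pair $(2^3),(3,3)$ yields $(6)$. The system $((6),(2^3),\mu)$ has total defect $10$ or $12$, so it is compatible, and it is realizable by Theorem~\ref{EKS:thm}(c).
\end{proof}

\paragraph{Coverings of the sphere: three even partitions}
The last case of Theorem~\ref{sphere:thm} is an application of Theorem~\ref{main:thm}.

\begin{proof}[Proof of Theorem~\ref{sphere:thm}]
By Proposition~\ref{divisible:prop} only sufficiency in case (V) remains. Put $e=d/4$. For $i\leqslant3$ the partition $\pi_i/2$ of $2e$ splits and has greatest common divisor $1$. For $i\geqslant4$ the entries larger than $1$ of $\pi_i$ form a family $C_i$ of integers between $2$ and $e$. Let $C$ be the union of the $C_i$. By~(\ref{RH:eq}),
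\[
v(\pi_1/2)+v(\pi_2/2)+v(\pi_3/2)+v(C)=2e-2.
\]
We claim that the $\pi_i/2$ can be split, and $C$ can be distributed among four partitions of $e$, so as to get a realizable system. Separating these four partitions according to the $C_i$, as after Proposition~\ref{four:prop}, we can then conclude by Proposition~\ref{factor:prop}.

If $v(C)\geqslant e-1$, the three partitions $\pi_i/2$ have total defect at most $e-1$. By Corollary~\ref{light:cor} suitable halves of them yield a hook $\alpha$ with the same total defect. We apply Proposition~\ref{four:prop} with $\beta$ trivial.

If $v(C)<e-1$, the sum of $C$ is at most $2v(C)<2e$. Completing $C$ with $1$'s gives a partition $\pi$ of $2e$ that has an entry $1$ and splits by Corollary~\ref{light:cor}. The non-trivial partitions among $\pi_1/2,\pi_2/2,\pi_3/2,\pi$ form a compatible datum of degree $2e$ for a covering $\matS\to\matP$. They all have greatest common divisor $1$, so this datum is in none of the families (I)--(IV). Theorem~\ref{main:thm} and Proposition~\ref{lift:prop} give splittings whose halves form a realizable system, and the halves of $\pi$, with two trivial partitions, provide the distribution of $C$.
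\end{proof}

\end{document}
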